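\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{scott}{Scott's~Problem}

\newcommand{\x}{\mathfrak{X}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\pa}{{\rm PA}}
\newcommand{\pfa}{{\rm PFA}}
\newcommand{\zfc}{{\rm ZFC}}
\newcommand{\ssy}{{\rm SSy}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A short proof that proper Scott sets are standard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2008, Gitman showed that under the Proper Forcing Axiom an
arithmetically closed Scott set $\x$ is the standard system of a
model of \pa\ whenever the poset $\x/\fin$ is proper. I give a proof
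of about a page. The model is generated by elements chosen one at a
time inside a saturated model of arithmetic, and each choice comes
from the Bolzano--Weierstrass theorem and the forcing axiom. The
proof needs no ultrapowers and no earlier results on standard
systems, and it treats Scott sets of all sizes together.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of Gitman's
theorem \cite{gitman} on Scott's Problem under the Proper Forcing
Axiom (\pfa). I first recall the problem and what is known about it.

Let $M$ be a model of \pa, and identify $\n$ with its standard part.
The \emph{trace} of a formula $\varphi(y)$ with parameters from $M$
is the set $\{n\in\n\mid M\models\varphi(n)\}$. The traces of all
such formulas make up the \emph{standard system} $\ssy(M)$. Write
$(x)_y$ for the $y^{\text{th}}$ binary digit of $x$ and $\la x,y\ra$
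for Cantor's pairing function. On standard arguments, both take
their usual values in every model of \pa. An element $c$
\emph{codes} $A\subseteq\n$ if $A$ is the trace of the formula
$(c)_y=1$.

\begin{definition}
A \emph{Scott set} is a Boolean subalgebra $\x$ of $\power(\n)$ that
is closed downward under Turing reducibility and contains a path
through each infinite binary tree belonging to it. It is
\emph{arithmetically closed} if it contains every set that is
arithmetic in finitely many of its members.
\end{definition}

Standard systems are always Scott sets. Scott \cite{scott} proved
the converse for countable Scott sets in 1962, and Knight and Nadel
\cite{knight} proved it for those of size $\omega_1$ in 1982.

\begin{scott}
Given an arbitrary Scott set $\x$, is there $M\models\pa$ with
$\ssy(M)=\x$?
\end{scott}

Engstr\"om \cite{engstrom:thesis,engstrom} approached the problem
through the poset $\x/\fin$ of infinite members of $\x$, ordered by
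inclusion modulo finite sets. Following Gitman, call a Scott set
$\x$ \emph{proper} when it is arithmetically closed and $\x/\fin$ is
a proper poset.\footnote{The journal version of \cite{gitman} uses
the term \emph{A-proper}.}

\begin{main}[Gitman, 2008]
Suppose that \pfa\ holds and that $\x$ is a proper Scott set. Then
$\x=\ssy(M)$ for some $M\models\pa$.
\end{main}

Gitman's proof builds an elementary chain of models, the first of
which is supplied by Scott's theorem. Each successor model is an
ultrapower, in the style of Kirby and Paris, formed from the
functions coded in its predecessor. This calls for a version of
\L o\'s's theorem, a lemma that puts a given set into the standard
system, and a lemma that keeps unwanted sets out. Scott sets of size
at most $\omega_1$ are left to the theorem of Knight and Nadel. She
derives that theorem from Ehrenfeucht's Lemma, and the lemma from
the embedding theorems of Friedman and Gaifman. Wang
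\cite{wang,wang:notes} has since given other proofs of Ehrenfeucht's
Lemma.

The proof below works with \emph{sets of parameters} in one fixed
model, and it maintains a single property: every formula over the
parameters chosen so far has its trace in $\x$. The empty set has
this property, so no starting model has to be found. To add a
parameter, we list the traces that it should have and observe that
any finite part of the list is satisfied by a standard number. This
one observation does the work of the ultrapower and its three
lemmas. A model is formed only at the end, and there is no division
into cases by the size of $\x$.

Several ingredients come from earlier work. Applying \pfa\ to
$\x/\fin$ at each of $\omega_2$ steps is Gitman's idea, and the new
parameter plays the part of the generator of her ultrapower.
Lemma~\ref{le:bw} is the Bolzano--Weierstrass theorem under
arithmetic comprehension (see \cite[Section III.2]{simpson}); the
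same argument gives her lemma that arithmetically closed Scott sets
are decisive. Engstr\"om \cite{engstrom} obtains a code for a set as
a limit of the codes of its initial segments. Wang \cite{wang} uses
partial types that prescribe coded sets, over countable models. My
contribution is the shorter route from these ingredients to the
theorem. Apart from basic model theory, the only result quoted
without proof is Theorem~\ref{th:continuum}, which the original
proof also uses.

\section{Set Theory and Convergent Sequences}\label{sec:settheory}
A poset is \emph{proper} if forcing with it preserves the stationary
subsets of $[\lambda]^\omega$ for all uncountable $\lambda$. The
axiom \pfa\ says that, given at most $\omega_1$ dense subsets of a
proper poset, some filter meets each of them. Properness will enter
only through this statement. Note that finitely many members of a
filter on $\x/\fin$ have a common lower bound, so their intersection
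is infinite.

\begin{theorem}[Todor\v{c}evi\'c, Veli\v{c}kovi\'c; see \cite{veli}]
\label{th:continuum}
\pfa\ implies $2^\omega=\omega_2$.
\end{theorem}

A sequence $\la R_m\mid m\in\n\ra$ of subsets of $\n$ is \emph{coded
in} $\x$ if $\{\la m,n\ra\mid n\in R_m\}\in\x$. It \emph{converges
to $L$ along} an infinite set $D\subseteq\n$ if, for each $n$, the
equivalence $n\in R_m\leftrightarrow n\in L$ holds for all but
finitely many $m\in D$.

\begin{lemma}\label{le:bw}
Let $\la R_m\mid m\in\n\ra$ be coded in an arithmetically closed
Scott set $\x$. Then the sets $D\in\x/\fin$ along which the sequence
converges to a member of $\x$ are dense in $\x/\fin$.
\end{lemma}
\begin{proof}
Identify sets with their characteristic functions, and fix an
infinite $C\in\x$. Consider the tree of finite binary strings that
are initial segments of $R_m$ for infinitely many $m\in C$. It has a
string of every length by the pigeonhole principle, and it lies in
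$\x$ by arithmetic closure. So it has a path $L\in\x$. Let $m_k$ be
the least $m\in C$ such that $m\geq k$ and $R_m$ agrees with $L$
below $k$. Then $D=\{m_k\mid k\in\n\}$ is an infinite subset of $C$,
and $D\in\x$ by arithmetic closure. For each $n$, the set $R_m$
agrees with $L$ at $n$ whenever $m\in D\setminus\{m_0,\ldots,m_n\}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
Throughout this section, assume \pfa\ and let $\x$ be a proper Scott
set. Fix an $\omega_2$-saturated elementary extension $K$ of $\n$
(see \cite[Section 4.3]{marker}). Thus $K$ realizes every finitely
satisfiable set of formulas in one variable with at most $\omega_1$
parameters. All traces are computed in $K$.

\begin{definition}
A set $S\subseteq K$ is \emph{tame} if every formula $\varphi(y)$
with parameters from $S$ has its trace in $\x$.
\end{definition}

\begin{lemma}\label{le:step}
If $S$ is tame, $|S|\leq\omega_1$, and $A\in\x$, then there is
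$c\in K$ coding $A$ such that $S\cup\{c\}$ is tame.
\end{lemma}
\begin{proof}
For $m\in\n$, let $a_m=\sum_{i\in A,\,i<m}2^i$. Let $\Phi$ be the
set of formulas $\varphi(x,y)$ with parameters from $S$, and for
$\varphi\in\Phi$ put
\[
R^\varphi_m=\{n\in\n\mid K\models\varphi(a_m,n)\}.
\]
The set $\{\la k,n\ra\mid k,n\in\n,\ K\models\varphi(k,n)\}$ is the
trace of a formula with parameters from $S$, so it is in $\x$. The
sequence $\la R^\varphi_m\mid m\in\n\ra$ is computable from this set
and $A$, so it is coded in $\x$. We have $|\Phi|\leq\omega_1$. By
Lemma~\ref{le:bw} and \pfa, there is therefore a filter on $\x/\fin$
containing, for each $\varphi\in\Phi$, a set $D_\varphi$ along which
$\la R^\varphi_m\mid m\in\n\ra$ converges to some $L_\varphi\in\x$.
Let
\[
p(x)=\{\varphi(x,n)\mid\varphi\in\Phi,\ n\in L_\varphi\}\cup
\{\neg\varphi(x,n)\mid\varphi\in\Phi,\ n\in\n\setminus L_\varphi\}.
\]
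A finite part of $p(x)$ comes from finitely many pairs
$(\varphi,n)$. The corresponding sets $D_\varphi$ have infinite
intersection, and by convergence $a_m$ satisfies that finite part
for every sufficiently large $m$ in the intersection. By saturation,
some $c\in K$ realizes $p(x)$.

Every formula in $y$ with parameters from $S\cup\{c\}$ has the form
$\varphi(c,y)$ with $\varphi\in\Phi$, and so has trace
$L_\varphi\in\x$. Hence $S\cup\{c\}$ is tame. When $\varphi$ is the
formula $(x)_y=1$, we have $R^\varphi_m=\{i\in A\mid i<m\}$, so
$L_\varphi=A$. Hence $c$ codes $A$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{th:continuum}, we can write
$\x=\{A_\alpha\mid\alpha<\omega_2\}$, allowing repetitions. The
empty set is tame, since $\n\prec K$ and $\x$ contains the
arithmetic sets. The union of a chain of tame sets is tame, since a
formula has finitely many parameters. So Lemma~\ref{le:step} lets us
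choose, by recursion on $\alpha<\omega_2$, an element $c_\alpha$
coding $A_\alpha$ such that $\{c_\beta\mid\beta\leq\alpha\}$ is
tame. Then $S=\{c_\alpha\mid\alpha<\omega_2\}$ is tame.

Let $M$ consist of the elements of $K$ that are definable with
parameters from $S$. Replacing parameters by their definitions shows
that $M$ is tame. A nonempty subset of $K$ definable over $M$ has a
least element, which lies in $M$, so $M\prec K$ by the
Tarski--Vaught test. Thus $M\models\pa$, and formulas over $M$ have
the same traces in $M$ as in $K$. Tameness gives
$\ssy(M)\subseteq\x$, and the elements $c_\alpha\in M$ give
$\x\subseteq\ssy(M)$.
\end{proof}

\section{Varying the Hypotheses}
The proof used \pfa\ only to bound the size of $\x$ and to meet
dense sets. It can also start from any small tame set in place of
the empty one. This gives the following theorem of \zfc.

\begin{theorem}\label{th:general}
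Let $\kappa$ be an uncountable cardinal and $\x$ an arithmetically
closed Scott set of size at most $\kappa$. Suppose that for every
family of fewer than $\kappa$ dense subsets of $\x/\fin$, some
filter meets each member of the family. Then every $M_0\models\pa$
of size less than $\kappa$ with $\ssy(M_0)\subseteq\x$ has an
elementary extension $M$ with $\ssy(M)=\x$.
\end{theorem}
\begin{proof}
Take $K$ to be a $\kappa$-saturated elementary extension of $M_0$.
The set $M_0$ is tame because $\ssy(M_0)\subseteq\x$. The proof of
Lemma~\ref{le:step} applies to every tame $S$ with $|S|<\kappa$,
since then $|\Phi|<\kappa$. Write $\x=\{A_\alpha\mid\alpha<\kappa\}$
and recursively choose $c_\alpha$ coding $A_\alpha$ so that
$M_0\cup\{c_\beta\mid\beta\leq\alpha\}$ is tame. As before, the
elements definable from $M_0\cup\{c_\alpha\mid\alpha<\kappa\}$ form
a model $M\prec K$ with $\ssy(M)=\x$. Since $M_0\subseteq M$ and
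$M_0\prec K$, we have $M_0\prec M$.
\end{proof}

When $\kappa=\omega_1$, the required filters always exist, and we
recover the theorem of Knight and Nadel for arithmetically closed
Scott sets. When $\kappa=\omega_2$ and \pfa\ holds, the theorem
applies to every proper Scott set. It then yields Gitman's
$\omega_2$-Ehrenfeucht Principle for proper Scott sets, which asks,
given such an $M_0$ and $A\in\x$, for an elementary extension $M$
with $A\in\ssy(M)\subseteq\x$.

\section{Questions}
The argument produces no new proper Scott sets, so it leaves the
existence questions of \cite{gitman} untouched. I also do not know
whether either use of \pfa\ can be avoided.

\begin{question}
Is the conclusion of the Main Theorem provable in \zfc\ for proper
Scott sets of size $\omega_2$?
\end{question}

\begin{question}
Let $\x$ be an arithmetically closed Scott set such that any
$\omega_1$ dense subsets of $\x/\fin$ are met by a single filter.
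Must $\x$ be a standard system even if $|\x|>\omega_2$?
\end{question}

\end{document}
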